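\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\PP{\mathbb P}
\def\fM{\mathfrak M}\def\cM{\mathcal M}\def\cJ{\mathcal J}
\def\cO{\mathcal O}\def\cA{\mathcal A}
\def\f{\mathbf f}\def\bc{\mathbf c}
\def\ov#1{\overline{#1}}\def\ti#1{\widetilde{#1}}
\def\dbar{\bar\partial}\def\lra{\longrightarrow}
\def\Si{\Sigma}\def\si{\sigma}\def\ka{\kappa}\def\la{\lambda}\def\ze{\zeta}
\def\GW{\mathrm{GW}}\def\E{\mathrm E}\def\Obs{\mathrm{Obs}}
\def\Cntr{\mathrm{Cntr}}\def\sgn{\mathrm{sgn}}\def\reg{\mathrm{reg}}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title{Ghost Contributions to\\ Real Gromov-Witten Invariants of Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
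\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Niu and Zinger which expresses the real
Gromov-Witten invariants of a real-orientable symplectic threefold, in classes of positive
Chern number, through signed counts of embedded real curves.
The contribution of each curve is computed from maps into the curve itself,
by integrating one Thom form over an explicit cone.
\end{abstract}

\tableofcontents

\section{Introduction}

An embedded $J$-holomorphic curve of genus $h$ in a symplectic threefold affects the
Gromov-Witten invariants of all genera $g\ge h$, because contracted components can be
attached to it.
Pandharipande~\cite{P} computed this effect in the algebraic category.
Zinger~\cite{Z1} showed that it accounts for the whole difference between Gromov-Witten
invariants and curve counts in classes of positive Chern number.
Niu and Zinger~\cite{NZ} obtained the corresponding result for the real invariants of
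Georgieva and Zinger~\cite{GZ1}, and with it lower bounds in real enumerative geometry.
This paper gives a simpler proof of their theorem.

Let $(X,\omega)$ be a compact symplectic manifold of real dimension~6 and $\phi$ be an
involution with $\phi^*\omega=-\omega$.
Denote by $\cJ_\omega^\phi$ the space of $\omega$-compatible almost complex structures
with $\phi^*J=-J$.
A map $u$ from a Riemann surface $\Si$ with an anti-holomorphic involution~$\si$ is
\textsf{real} if $u\circ\si=\phi\circ u$.
For $J\in\cJ_\omega^\phi$ and $B\in H_2(X;\Z)$, we write $\ov\fM_{g,l}$ for the space of
stable real $J$-holomorphic maps of genus~$g$ and degree~$B$ with conjugate pairs of marked
points $z_1^\pm,\ldots,z_l^\pm$.
The simple maps from smooth domains form a subspace $\fM_{g,l}^*$.
Such a map is \textsf{regular} if the linearization of $\dbar_J$, with the deformations of
the domain included, is onto.

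Put $c_1(B)=\langle c_1(TX),B\rangle$.
A real orientation on $(X,\omega,\phi)$ in the sense of~\cite{GZ1} orients $\ov\fM_{g,l}$
and gives it a virtual class of dimension $c_1(B)+2l$.
Suppose $\mu_1,\ldots,\mu_l\in H^*(X;\Z)$ satisfy
\begin{equation}\label{dim_e}
\deg\mu_1+\ldots+\deg\mu_l=c_1(B)+2l.
\end{equation}
Let $\f=(f_i\colon Y_i\to X)_{i=1}^l$ be pseudocycles Poincar\'e dual to these classes, and set
$$\ov\fM_{g,\f}=\big\{(u,y_1,\ldots,y_l)\in\ov\fM_{g,l}\times Y_1\times\ldots\times Y_l:\
u(z_i^+)=f_i(y_i)\ \ \forall\, i\big\}.$$
The virtual count of this space is the \textsf{real GW-invariant}
$\GW_{g,B}^{X,\phi}(\mu_1,\ldots,\mu_l)\in\Q$.
We define $\fM_{g,\f}^*$ in the same way.
When it is finite and cut out transversely, $\E_{g,B}^{X,\phi}(J,\f)$ is the sum of the signs
$\sgn(\bc)$ of its elements~$\bc$.
Finally, let
\begin{equation}\label{C_e}
\sum_{k=0}^\infty\ti C_{h,B}^X(k)\,t^{2k}
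=\bigg(\frac{\sinh(t/2)}{t/2}\bigg)^{h-1+c_1(B)/2}.
\end{equation}

\begin{thm}[{\cite[Theorem~1.1]{NZ}}]\label{main_thm}
Let $(X,\omega,\phi)$ be as above and carry a real orientation.
Let $g,l\ge0$, and assume that $c_1(B)>0$ and that \eqref{dim_e} holds.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There is a residual subset $\cJ_\reg^\phi\subset\cJ_\omega^\phi$ such that, for
$J\in\cJ_\reg^\phi$ and $h\le g$, all elements of $\fM_{h,l}^*$ are regular.
For generic~$\f$, the set $\fM_{h,\f}^*$ is then finite, is cut out transversely, and consists
of embeddings.
\item For $h\le g$, the integer $\E_{h,B}^{X,\phi}(J,\f)$ is the same for all such $J$ and~$\f$;
we denote it by $\E_{h,B}^{X,\phi}(\mu_1,\ldots,\mu_l)$.
\item These integers satisfy
$$\GW_{g,B}^{X,\phi}(\mu_1,\ldots,\mu_l)
=\sum_{\substack{0\le h\le g\\ g-h\in2\Z}}
\ti C_{h,B}^X\big(\tfrac{g-h}2\big)\,\E_{h,B}^{X,\phi}(\mu_1,\ldots,\mu_l).$$
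\end{enumerate}
\end{thm}

The only earlier proof we know is that of~\cite{NZ}, with a point about orientations
supplied in \cite[Section~4.4]{GZ3}.
It runs a two-step obstructed gluing construction in~$X$ along every stratum of maps onto a
curve~$C$, shows that each stratum has a well-defined contribution, and finds these
contributions by counting zeros of affine bundle maps.
We replace these steps by three observations.
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item The uniqueness in the ordinary gluing theorem forces every map in a suitable
Kuranishi chart to land in~$C$. The almost complex structure of~$X$ then plays no further role.
\item For maps into $C$, the Cauchy-Riemann operator is linear in local coordinates.
A normal families argument then gives the leading term of the Kuranishi map on all strata at once.
\item The total contribution of $C$ is the integral of a Thom form over a cone.
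This form can be chosen to be a product over the contracted curves.
The unwanted terms then vanish pointwise, and the others exponentiate.
\end{enumerate}

Besides general facts on transversality and integration, we quote the gluing theorem that
underlies the definition of the invariants, the divisor relation, the orientation rules
of~\cite{GZ2,GZ3}, and the Hodge class identities in~\eqref{Hodge_e}.
The orientation rules and the Hodge identities are needed for the original proof as well.
We use no statement from~\cite{NZ}, nor the comparison theorem of~\cite{Z1}, nor the local real
theory of curves of~\cite{GI}, where powers of $\sinh$ arise from a TQFT.

Several ideas below are borrowed.
Perturbations tangent to a submanifold are the basis of~\cite{Z1}, and \cite{NZ} anticipates
a real version of that paper.
The main strata and the use of $\la_a\la_{a-1}$ come from~\cite{P}.
The dimension count for the other strata, the geometric reasons for the two vanishing
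statements, the sign computation, and the cutoff map of Section~\ref{analytic_sec} all have
counterparts in~\cite{NZ}.
Monomial leading terms appear in~\cite{Z2,HL}, and related analyses of contracted components
in~\cite{DW,ES}.
Degenerating the graph of a section to a cone is a device of intersection theory
\cite[Chapter~5]{Fu}, applied to Kuranishi maps in~\cite{Si}.

Section~\ref{overview_sec} deduces Theorem~\ref{main_thm} from Propositions~\ref{open_prp}
and~\ref{cntr_prp}.
Section~\ref{local_sec} proves the first of them and states the leading-term estimate,
Proposition~\ref{lead_prp}.
We obtain Proposition~\ref{cntr_prp} from this estimate in Section~\ref{cntr_sec} and prove
the estimate in Section~\ref{analytic_sec}.

\section{Overview of the proof}\label{overview_sec}

A \textsf{ghost} of a stable map is a maximal connected union of contracted components of
its domain. We begin with the usual general position argument.

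\begin{lmm}\label{generic_lmm}
For $J$ in a residual subset $\cJ_\reg^\phi\subset\cJ_\omega^\phi$, all simple real maps are
regular, and the following hold for generic~$\f$ and all $g,h$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each $\bc\in\fM_{h,\f}^*$ is cut out transversely and is an embedding.
It is thus given by a smooth curve $C\subset X$, distinct points $p_i^\pm\in C$, and points
$y_i\in Y_i$.
\item The space $\ov\fM_{g,\f}$ is compact.
Each of its elements arises from a unique $\bc\in\fM_{h,\f}^*$ with $h\le g$ by attaching
ghosts to~$C$, each at a single point, so that $z_i^\pm$ is mapped to~$p_i^\pm$.
\end{enumerate}
\end{lmm}

\begin{proof}
Consider simple real maps $u'$ of any degree $B'$ from smooth, possibly disconnected, domains;
in particular, distinct components have distinct images.
Every component contains non-real injective points.
A variation of $J$ near the image of such a point extends by symmetry to a variation
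in~$\cJ_\omega^\phi$.
The Sard-Smale argument of \cite[Sections~3.2,~3.4]{MS} therefore applies, as does its
version for 1-jets~\cite{OZ}.
For a residual set of~$J$, these maps are regular and form manifolds of dimension $c_1(B')$,
and the following conditions are cut out transversely.
\begin{center}
\begin{tabular}{lcc}
&parameters&equations\\ \hline
two non-real, non-conjugate points have the same image&4&6\\
two real points have the same image&2&3\\
a non-real point is mapped to the fixed locus of $\phi$&2&3\\
$du'$ vanishes at a non-real point&2&6\\
$du'$ vanishes at a real point&1&3
\end{tabular}
\end{center}
The non-embeddings thus have positive codimension.

Now add $l$ arbitrary points of the domain.
The resulting space has dimension $c_1(B')+2l$.
The locus where these points and their conjugates are not all distinct also has positive
codimension.
We call $\f$ generic if $f_1\times\ldots\times f_l$ is transverse to the evaluation maps on all
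of these countably many strata, and if this remains so when some $f_i$ are replaced by the
lower-dimensional maps covering their limit sets.
This is achieved by moving the $f_i$ by generic diffeomorphisms.
Suppose $c_1(B')\le c_1(B)$ and the $l$ points are mapped to the closures of the images of
the~$f_i$.
By~\eqref{dim_e}, we then have $c_1(B')=c_1(B)$, the map $u'$ is an embedding, the $2l$ points are
distinct, and the $l$ points avoid the limit sets. This gives~(a).

Let $u\in\ov\fM_{g,l}$ send each $z_i^+$ to the closure of $f_i(Y_i)$, and let $u'$ be the
normalization of its image.
Each real component and each conjugate pair of components of~$u'$ has $c_1\ge0$, since this
number is the dimension of a nonempty moduli space.
Hence $c_1(B')\le c_1(B)$, and the previous paragraph applies.
The image of $u$ is connected, so it is a single smooth curve and $B=dB'$.
Since $c_1(B')=c_1(B)>0$, we get $d=1$.
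Together with Gromov compactness, this gives~(b).
\end{proof}

From now on we use only (a) and~(b).
We may assume that
\begin{equation}\label{l_e}
l\ge g+2.
\end{equation}
Indeed, append to $\f$ a submanifold dual to $c_1(TX)$ that meets each of the countably many
curves in~(a) transversely and away from their real and marked points.
Properties (a) and~(b) persist.
Each $\bc$ is replaced by a nonempty finite set of signed cardinality $c_1(B)\,\sgn(\bc)$.
The GW-invariants are also multiplied by $c_1(B)\ne0$, since by the divisor relation
\cite[Section~4]{GZ4} an insertion $\mu\in H^2(X;\Z)$ multiplies them by $\langle\mu,B\rangle$.
The theorem for the longer tuple thus implies it for~$\f$.

For $\bc\in\fM_{h,\f}^*$, let $Z_g(\bc)\subset\ov\fM_{g,\f}$ be the compact set of elements
that arise from~$\bc$ as in~(b).

\begin{prp}\label{open_prp}
The subset $Z_g(\bc)$ is open in $\ov\fM_{g,\f}$.
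\end{prp}

These sets partition a compact space, so only finitely many of them are nonempty.
Since $Z_h(\bc)=\{\bc\}$, each $\fM_{h,\f}^*$ with $h\le g$ is finite.
This completes the proof of Theorem~\ref{main_thm}(1).
It also shows that the genus~$g$ invariant is the sum of the virtual counts $\Cntr_g(\bc)$ of
the sets $Z_g(\bc)$.

For $a\ge1$, let $H_a$ be the dual of the Hodge bundle over the moduli space $\ov\cM_{a,1}$
of complex curves.
Its fiber over $(G,q)$ is $H^1(G;\cO)=H^0(G;\omega_G)^*$.
If $G$ is smooth, the evaluation of differentials at~$q$ spans a line $L\cong T_qG$ in this fiber.
Let $\ti\cM_a\subset\PP H_a$ be the closure of the set of these lines.
Then $L$ extends over $\ti\cM_a$ as the tautological line bundle, and we define
$$I_a=\int_{\ti\cM_a\times C}e\big((H_a\otimes TX)/(L\otimes TC)\big).$$

\begin{prp}\label{cntr_prp}
The number $\Cntr_g(\bc)$ is the coefficient of $t^{g-h}$ in
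$$\sgn(\bc)\exp\bigg(\frac12\sum_{a=1}^\infty(-1)^aI_a\,t^{2a}\bigg).$$
\end{prp}

Let $\la_r=(-1)^rc_r(H_a)$, and let $\psi$ be the cotangent line class on $\ov\cM_{a,1}$.
We use the identities
\begin{equation}\label{Hodge_e}
\begin{gathered}
\la_a^2=0,\qquad \la_a\la_{a-1}\big|_{\ov\cM_{a,1}-\cM_{a,1}}=0,\qquad
\sum_{a=1}^\infty\alpha_at^{2a}=\log\frac{t/2}{\sin(t/2)},\\
\text{where}\quad
\alpha_a=\int_{\ov\cM_{a,1}}\la_a\la_{a-1}\sum_{r=0}^{a-1}(-1)^r\la_r\psi^{a-1-r}.
\end{gathered}
\end{equation}
They are due to Mumford, Faber, and Pandharipande, respectively; see \cite[Sections~2.2,~2.3]{P}.

Let $N$ be the normal bundle of~$C$; its degree is $2h-2+c_1(B)$.
The bundle defining $I_a$ is an extension of $H_a\otimes N$ by $(H_a/L)\otimes TC$.
The first identity gives $e(H_a\otimes N)=-\la_a\la_{a-1}c_1(N)$, and so
$$I_a=-\deg N\int_{\ti\cM_a}\la_a\la_{a-1}\,c_{a-1}(H_a/L).$$
Over $\cM_{a,1}$, the class $c_{a-1}(H_a/L)$ equals $\sum_r(-1)^r\la_r\psi^{a-1-r}$ in the Chow ring.
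Its pushforward to $\ov\cM_{a,1}$ therefore differs from this sum by a cycle on the boundary.
By the second identity, $I_a=-(\deg N)\,\alpha_a$.
By the third, with $t$ replaced by $\sqrt{-1}\,t$, the exponential in
Proposition~\ref{cntr_prp} is the series~\eqref{C_e}.
Summing over $\bc$ gives the formula in Theorem~\ref{main_thm}(3) for the numbers
$\E_{h,B}^{X,\phi}(J,\f)$.
It holds in every genus up to~$g$ and $\ti C_{h,B}^X(0)=1$, so
Theorem~\ref{main_thm}(2) follows by induction on~$h$.

\section{The local model}\label{local_sec}

Fix $\bc$ and write $Z=Z_g(\bc)$. A superscript $\si$ denotes the real part of a vector space
with a conjugation.

\subsection{Reduction to maps into the curve}

A ghost carries at most one marked point, so the marked domain of an element of $Z$ determines
the component~$C$.
A nontrivial automorphism of $C$ has at most $2h+2$ fixed points.
By~\eqref{l_e}, the marked domain thus determines the map as well.
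We regard $Z$ as a subset of the real Deligne-Mumford space $\R\ov\cM_{g,l}$, which is an
orbifold without boundary of dimension $n=3g-3+2l$.

Since $\bc$ is cut out transversely in dimension~0, each $df_i$ is injective at~$y_i$.
We thus view $Y_i$ as a submanifold near~$p_i^+$.
For $(\Si,u)\in Z$, let $D_u$ be the linearization of $\dbar_J$ with the domain fixed, acting on
the real sections of $u^*TX$ that are tangent to $Y_i$ at~$z_i^+$.
It restricts to the operator $D_u^C=\dbar$ on the real sections of $u^*TC$ that vanish at the marked points.
For $\bc$ itself, transversality says that $D_\bc$ is injective and that the natural map
$$K\equiv T_{(C,p)}\R\cM_{h,l}=\cok D_\bc^C\lra\cok D_\bc$$
is an isomorphism.
On a ghost $G$, the operator $D_u$ is the standard $\dbar$ on functions with values
in~$T_{u(G)}X$.
Filtering $D_u$ by the sections that are constant on the ghosts, we see that $D_u$ is injective
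and obtain an exact sequence
\begin{equation}\label{cok_e}
0\lra K\lra\cok D_u\stackrel{\rho}{\lra}
\Obs_\Si\equiv\Big(\bigoplus_GH^1(G;\cO)\otimes T_{u(G)}X\Big)^{\si}\lra0.
\end{equation}
The same holds for $D_u^C$, with $TC$ in place of~$TX$.
Hence $\cok D_u^C\subset\cok D_u$, both spaces have constant dimension along~$Z$, and
$\dim\cok D_u=n$.

We recall how the virtual count is defined when the operators $D_u$ are injective.
An \textsf{obstruction bundle} is a smooth orbibundle $V$ over a neighborhood of $Z$ in
$\R\ov\cM_{g,l}$ with the following data.
Each $e\in V_\Si$ determines, linearly in $e$ and smoothly in~$\Si$, a real section $\nu_e$ of
$(T^*\Si)^{0,1}\otimes TX$ over $\Si\times X$ that vanishes near the nodes and marked points.
The induced map $V_\Si\to\cok D_u$ must be an isomorphism along~$Z$.
The unobstructed gluing theorem then states:
\begin{enumerate}[label=(G),leftmargin=*]
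\item The real solutions $(\Si,u,e)$ of $\dbar_Ju=\nu_e$ with $u(z_i^+)\in Y_i$ that lie in a
suitable Gromov neighborhood of $Z\times\{0\}$ project homeomorphically onto a neighborhood $U$
of $Z$ in $\R\ov\cM_{g,l}$.
\end{enumerate}
This holds for any almost complex target; see \cite[Section~12]{FO}, \cite[Section~3]{LT},
or~\cite{Sw}.
Its real version, obtained by making all choices equivariantly, provides the charts for the
virtual class of~\cite{GZ1}.
We denote the solution over $\Si\in U$ by $(u_\Si,s(\Si))$.
Thus $s$ is a continuous section of~$V$, and its zeros are the elements of $\ov\fM_{g,\f}$
near~$Z$.
The real orientation orients $\det TU\otimes\det V^*$.
If $s^{-1}(0)=Z$, the virtual count of $Z$ is the Euler number of $(V,s)$, that is, the pullback
of the Thom class by~$s$ evaluated on~$U$.
Equivalently, it counts the solutions of the equation perturbed by a small generic
multisection of~$V$.

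\begin{proof}[Proof of Proposition~\ref{open_prp}]
Extend the bundles $\cok D_u^C\subset\cok D_u$ to smooth bundles $V^C\subset V$ near~$Z$.
By unique continuation, classes in either cokernel have representatives supported away from the
nodes and marked points.
Choosing such representatives locally and patching them by a fine partition of unity, we make
$V$ an obstruction bundle such that $\nu_e$ is tangent to $C$ along~$C$ for all $e\in V^C$.
Then $V^C$ is an obstruction bundle for the maps to $C$ with the constraints $u(z_i^+)=p_i^+$.

Apply (G) to the target $C$.
For each $\Si$ near $Z$ it provides a solution, which is also a solution for the target~$X$.
By the uniqueness in (G) for~$X$, after shrinking $U$ we have
\begin{equation}\label{inC_e}
u_\Si(\Si)\subset C,\qquad u_\Si(z_i^\pm)=p_i^\pm,\qquad s(\Si)\in V^C
\qquad\forall\,\Si\in U.
\end{equation}
In particular, every zero of $s$ belongs to~$Z$.
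\end{proof}

\subsection{The strata of $Z$}\label{strata_subs}

Fix $\Si_0\in Z$.
Its \textsf{trunk} $T$ is the largest connected subcurve that consists of $C$ and of smooth
spheres all of whose nodes separate~$\Si_0$.
The connected components $G_1,\ldots,G_m$ of the rest of $\Si_0$ are its \textsf{cores}.
Each $G_j$ meets $T$ at one node~$q_j$.
The component of $G_j$ containing $q_j$ has positive geometric genus or lies on a cycle of the
dual graph.
In either case, some section of $\omega_{G_j}$ is nonzero at~$q_j$; for a sphere on a cycle,
take the differential with simple poles at the nodes of the cycle.
Evaluation at $q_j$ thus spans a line $L_j\subset H^1(G_j;\cO)$.
Since $H^1$ of a ghost is the sum of $H^1$ of its cores, we can define
$$Q_{\Si_0}=\rho^{-1}\bigg(\Big(\bigoplus_{j=1}^mL_j\otimes T_{u(q_j)}C\Big)^\si\bigg)
\subset V_{\Si_0}.$$
This is a real vector space of dimension $\dim K+m$.

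We next choose plumbing coordinates near $\Si_0$; all choices are made compatibly with~$\si$.
Fix a holomorphic coordinate $\ze$ on a small disk around each node and marked point on~$C$.
Represent the elements $\ka$ of~$K$ linearly by Beltrami differentials that vanish on these disks,
and use them to deform~$C$.
We normalize them so that the identity map from the deformed curve to $C$ satisfies
$\dbar\,\mathrm{id}=\ka+O(|\ka|^2)$.
On each sphere of $T$, take an affine coordinate with its pole at the node leading to~$C$.
On $G_j$, take the coordinate $1/w_j$, where $w_j$ is a local coordinate centered at~$q_j$.
Smooth each node on $T$ by the identification
\begin{equation}\label{plumb_e}
\ze'=b+\tau\ze''.
\end{equation}
Here $\ze'$ is the coordinate on the side nearer to~$C$, $b$ is the position of the node on that
side, $\ze''$ is the coordinate on the other side, and $\tau$ is the smoothing parameter.
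Smooth the nodes inside the cores by any plumbing.

Composing the relations~\eqref{plumb_e} expresses $\ze$ as an affine function of each of the other
coordinates. In particular,
\begin{equation}\label{v_e}
\ze=x_j+v_j/w_j,\qquad\text{where}\quad
v_j=\prod_{\text{nodes between $C$ and $G_j$}}\tau .
\end{equation}
If a ghost carries $z_i^\pm$, its position $b$ on $C$ is not a free parameter.
We fix it by requiring that $\ze(z_i^\pm)=\ze(p_i^\pm)$ if $z_i^\pm\in T$, and that
$x_j=\ze(p_i^\pm)$ if $z_i^\pm\in G_j$.
Let $\gamma$ denote the positions of the other ghosts, together with the moduli of the
components of all ghosts.
Then $(\gamma,\ka,\tau)$ is an orbifold chart on~$U$.
The parameters $\tau$ are real at real nodes and conjugate at conjugate nodes, and the same
goes for $v=(v_1,\ldots,v_m)$.

\begin{prp}\label{lead_prp}
There is a linear isomorphism $\cA$ from the space of pairs $(\ka,v)$ onto $Q_{\Si_0}$ such that,
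in a local trivialization of~$V$,
$$s(\Si)=\cA(\ka,v)+o\big(|\ka|+|v|\big)\qquad\text{as}\quad\Si\lra\Si_0.$$
It restricts on $K$ to the inclusion in~\eqref{cok_e}, and the $j$-th component of
$\rho\cA(\ka,v)$ is $v_j$ times a generator of $L_j\otimes TC$.
\end{prp}

This is proved in Section~\ref{analytic_sec}.
It shows that $Z=\{\ka=0,\,v=0\}$ near~$\Si_0$.
Thus $Z$ is locally a union of coordinate subspaces, which we call \textsf{branches}.
There is one for each $\si$-invariant connected subcurve $T'$ with $C\subset T'\subset T$.
It is given by the vanishing of $\ka$ and of the parameters of the nodes joining $T'$ to the
rest of~$\Si_0$.
The map $\rho\colon V|_Z\to\Obs$ integrates $\nu_e$ against holomorphic differentials, so it is
smooth on each branch.

Stratify $Z$ by topological type.
If $\Si_0$ has $\delta$ nodes, its stratum has dimension $n-\dim K-\delta$.
Over this stratum, the \textsf{cone} $Q=\bigcup_{\Si\in Z}Q_\Si$ therefore has dimension
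\begin{equation}\label{Qdim_e}
n-(\delta-m)\le n.
\end{equation}
Equality holds exactly when every ghost is smooth.
The \textsf{main strata}, on which this happens, form an open subset $Z^\circ\subset Z$.
Near a point of $Z^\circ$ we have $v=\tau$.
Hence $Z^\circ$ is a suborbifold of~$U$, and $\cA$ identifies its normal bundle with
$Q^\circ=Q|_{Z^\circ}$.
This transfers the orientation of $\det TU\otimes\det V^*$ to $\det TQ^\circ\otimes\det V^*$,
so that Thom forms of $V$ can be integrated over~$Q^\circ$.

\section{Proof of Proposition~\ref{cntr_prp}}\label{cntr_sec}

We will use a simple extension principle.
Suppose a closed subset of an orbifold is locally a union of coordinate subspaces~$S_i$.
A differential form $\eta$ given smoothly on each~$S_i$, consistently on their intersections,
extends smoothly to the orbifold.
In a chart, one extension is
$$\sum_{I\ne\emptyset}(-1)^{|I|-1}\pi_I^*\eta,$$
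where $\pi_I$ is the coordinate projection onto $\bigcap_{i\in I}S_i$.
The local extensions are patched by averaging and a partition of unity.
The same argument extends local frames, metrics, and metric connections of an orbibundle.

\subsection{The integral over the cone}

Thom forms and homology classes below have real coefficients twisted by the orientation
sheaf of~$V$.

\begin{lmm}\label{cone_lmm}
If $\Theta$ is a Thom form of $V$, then $\Cntr_g(\bc)=\int_{Q^\circ}\Theta$, and the integral
converges absolutely.
\end{lmm}

\begin{proof}
Shrink $U$ so that $|s|$ is bounded below near its boundary.
Let $W$ be the closure of
$$\big\{(s(\Si)/r,\,r):\ \Si\in U,\ 0<r\le r_0\big\}\subset V|_U\times[0,r_0],$$
and let $W_r$ be its slices.
For small~$r_0$, the support of $\Theta$ meets $W$ in a compact set.
The map $(\gamma,\ka,\tau)\mapsto(\ka,v)$ takes every neighborhood of $\Si_0$ onto a
neighborhood of~$0$, because the parameter of the node $q_j$ occurs only in~$v_j$.
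Proposition~\ref{lead_prp} thus gives $W_0=Q$.

Since $W-W_0\cong U\times(0,r_0]$, the boundary map in Borel-Moore homology provides a class
$[Q]\in H_n^{BM}(Q)$ that is homologous in $W$ to the graph $[W_{r_0}]$.
Therefore
$$\Cntr_g(\bc)=\big\langle\Theta,[W_{r_0}]\big\rangle=\big\langle\Theta,[Q]\big\rangle.$$
In a chart around a point of $Z^\circ$, Proposition~\ref{lead_prp} applies at every point
$(\gamma,0,0)$.
It shows that
$$(\gamma,\ka,v,r)\longmapsto\big(s(\gamma,r\ka,rv)/r,\ r\big),$$
extended by $\cA$ at $r=0$, is a homeomorphism onto the part of $W$ over this chart.
Thus $W$ is a manifold with boundary along $Q^\circ$ in such charts, and $[Q]$ restricts to the
fundamental class of~$Q^\circ$.

A top-dimensional Borel-Moore class of a closed semianalytic set is represented by
integration over the top-dimensional strata, with the multiplicities of the class, and this
integration converges absolutely on compact sets~\cite{He,Ha}.
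This statement is local, and $Q$ is semianalytic in suitable local trivializations of~$V$.
To see this, frame $TX|_C$ near the ghosts starting with $\partial/\partial\ze$, and frame
$\ker(H^1(\Si;\cO)\to H^1(C;\cO))$ analytically along~$Z$.
Lift the resulting frame of $\Obs$ to $V|_Z$, complete it by a frame of $\ker\rho$, and extend.
Over each stratum, the lines $L_j$ are then spanned by sections that are analytic on the
closure of the stratum.
By~\eqref{Qdim_e}, the union of the top-dimensional strata of $Q$ is~$Q^\circ$.
\end{proof}

\subsection{A product Thom form}

A Euclidean vector bundle with a metric connection has a Mathai-Quillen Thom form~\cite{MQ}.
This form commutes with pullbacks and is multiplicative under direct sums.
It has Gaussian decay along the fibers, and a radial diffeomorphism onto the open unit ball
bundle turns it into a Thom form with compact vertical support.
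As $Q^\circ$ is invariant under scaling, Lemma~\ref{cone_lmm} applies to Mathai-Quillen forms.

\begin{lmm}\label{conn_lmm}
The bundles $H_a$ admit conjugation-invariant Hermitian metrics and connections such that the
pullback of $H_a$ by each gluing map
$$\ov\cM_{0,k+1}\times\ov\cM_{a_1,1}\times\ldots\times\ov\cM_{a_k,1}\lra\ov\cM_{a,1},
\qquad k\ge2,\quad a_1+\ldots+a_k=a,$$
is $H_{a_1}\oplus\ldots\oplus H_{a_k}$ with the direct sum metric and connection.
\end{lmm}

\begin{proof}
We use induction on $a$.
Near a curve $(G,q)$, the images of the gluing maps form a union of coordinate subspaces.
There is one for each connected genus~0 subcurve $R\ni q$ all of whose nodes are separating.
The metric and the connection are prescribed on each of them.
On the intersection of the subspaces for $R$ and~$R'$, both prescriptions agree with the one for
$R\cup R'$, by the inductive hypothesis.
Now extend the metric and then the connection, averaging each over the conjugation.
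\end{proof}

Choose also a conjugation-invariant Hermitian metric and connection on $TX|_C$ for which $TC$
is parallel.
Let $\Theta_a$ be the Mathai-Quillen form of $H_a\otimes TX$ over $\ov\cM_{a,1}\times C$.

Consider the branch of $Z$ associated with a subcurve~$T'$.
Each connected curve attached to $T'$ has positive genus~$a$, by stability.
After its marked point, if any, is forgotten, it determines a point of $\ov\cM_{a,1}\times C$.
On this branch, $\Obs$ is the real part of the sum of the corresponding pullbacks of
$H_a\otimes TX$, so it acquires a metric and a connection.
By Lemma~\ref{conn_lmm}, the structures for $T'$ and $T''$ agree on the intersection of the two
branches, as both are those for $T'\cup T''$.

Using an auxiliary metric on $V$, split $V|_Z=\ker\rho\oplus\Obs$.
Give $\ker\rho$ the restricted metric and the projection of an auxiliary metric connection,
and give $\Obs$ the structure just defined.
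Extend the direct sum metric and connection to~$U$, and let $\Theta$ be the Mathai-Quillen form.

Locally over $Z^\circ$, the space $Q^\circ$ is the product of $K$ and of one factor for each
$\si$-orbit of ghosts.
This factor consists of the moduli of the ghost, its position on~$C$, and a vector in $L\otimes TC$.
After integration along~$K$, the form $\Theta$ is by construction the product of one form of
top degree on each of these factors.

\subsection{The contributions of the main strata}

There are three kinds of factors. Let $a$ be the genus of the ghost.

\smallskip\noindent
\emph{A real ghost.}
Its position varies in the real locus of $C$.
Parallel transport along an arc of this locus trivializes $TX$, preserving $TC$ and the conjugation.
The form is thus locally pulled back by the map that forgets the position.
Being of top degree, it vanishes.

\smallskip\noindent
\emph{A conjugate pair of ghosts carrying $z_i^\pm$.}
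The factor is the total space of $L\otimes T_{p_i^+}C$ over $\cM_{a,2}$.
The form is pulled back by the map that forgets $z_i^+$, so it vanishes as well.

\smallskip\noindent
\emph{A conjugate pair of unmarked ghosts.}
A choice of one ghost in the pair identifies the factor with an open subset of the total space
of $L\otimes TC$ over $\cM_{a,1}\times C$, and the form with~$\Theta_a$.
Integrating a Thom form along the fibers of a subbundle gives the Euler class of the quotient.
With the complex orientations, the integral of $\Theta_a$ over this total space is
therefore~$I_a$.

\smallskip
Only the strata whose ghosts form $k$ unmarked conjugate pairs remain.
Their genera satisfy $2(a_1+\ldots+a_k)=g-h$.
We find the sign of such a stratum from the following properties of the orientations
of~\cite{GZ1}, which are also defined for disconnected domains.
\begin{enumerate}[label=(O\arabic*),leftmargin=*]
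\item The fibers of the map that forgets a conjugate pair of marked points are oriented by the
position of the first point \cite[Section~1.3]{GZ2}.
\item On the space of maps from $G\sqcup\ov G$, with $G$ of genus $a$ carrying the first point of
each pair, the orientation is $(-1)^{a+1}$ times the complex orientation of the space of maps
from~$G$ \cite[Theorem~1.4]{GZ2}.
\item Taking the disjoint union with a degree 0 map from $G\sqcup\ov G$ respects the product
orientation \cite[Proposition~3.12 and Section~4.4]{GZ3}.
\item Joining two conjugate pairs of marked points into a conjugate pair of nodes reverses the
orientation, if the matching condition in $TX$ and the smoothing parameter are given their
complex orientations at the first node \cite[Theorem~1.2]{GZ2}.
\end{enumerate}
For $k=0$, the space $Q^\circ$ is $K$, and $\int_{Q^\circ}\Theta=\sgn(\bc)$ by the definition of
this sign.
To attach a pair of ghosts, we add a pair of marked points to~$C$, take the disjoint union with
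$G\sqcup\ov G$, and form a pair of nodes.
By (O1)--(O4), this multiplies the sign by $-(-1)^{a+1}=(-1)^a$ relative to the complex
orientations of the new factors.
The map $\cA$ respects these complex orientations, since $\rho\cA$ is complex linear in
each~$v_j$.

The $k$ pairs can be ordered, and a ghost chosen in each of them, in $2^kk!$ ways.
The configurations with real, equal, or conjugate positions have measure zero.
Lemma~\ref{cone_lmm} and Fubini's theorem now give
$$\Cntr_g(\bc)=\sgn(\bc)\sum_{k\ge0}\frac1{2^kk!}
\sum_{\substack{a_1,\ldots,a_k\ge1\\ 2(a_1+\ldots+a_k)=g-h}}\ \prod_{j=1}^k(-1)^{a_j}I_{a_j}.$$
This is Proposition~\ref{cntr_prp}. \qed

\section{Proof of Proposition~\ref{lead_prp}}\label{analytic_sec}

We compare $u_\Si$ with an explicit real map $\ti u_\Si\colon\Si\to C$.
Let $\beta$ be a radial cutoff function that equals 1 near~$0$ and is supported in the coordinate
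disks of the~$w_j$.
Define $\ti u_\Si$ to be the identity on the part of $\Si$ that comes from~$C$.
On the spheres of the trunk, let it be the affine function $\ze$ given by~\eqref{plumb_e}.
On the part that comes from $G_j$, set
$$\ze\circ\ti u_\Si=x_j+\beta(w_j)\,v_j/w_j\,.$$
The pieces match by~\eqref{v_e}, and $\ti u_\Si(z_i^\pm)=p_i^\pm$ by our choice of the chart.
In the coordinate~$\ze$,
$$\dbar\ti u_\Si=\eta(\ka,v)+O(|\ka|^2),\qquad\text{where}\quad
\eta(\ka,v)=\ka+\sum_{j=1}^mv_j\,\frac{\dbar\beta(w_j)}{w_j}\,\frac{\partial}{\partial\ze}\,.$$
The form $\eta(\ka,v)$ is supported away from the nodes, so we can view it as a form on~$\Si_0$.
Let $u_0=u_{\Si_0}$, and let $\cA(\ka,v)$ be the class of $\eta(\ka,v)$ in
$\cok D_{u_0}=V_{\Si_0}$.
By the residue theorem, $w_j^{-1}\dbar\beta(w_j)$ pairs with a section of $\omega_{G_j}$ to give a
fixed nonzero multiple of its value at~$q_j$.
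Its class thus generates~$L_j$.
By~\eqref{cok_e}, $\cA$ is an isomorphism onto $Q_{\Si_0}$ of the stated form.

It suffices to prove the estimate along a subsequence of any given sequence $\Si_k\to\Si_0$.
Write $u_k$, $\ti u_k$, $s_k$, $\ka_k$, and $v^{(k)}$ for the associated data.
By~\eqref{inC_e}, both $u_k$ and $\ti u_k$ map into~$C$, and both converge to~$u_0$.
Let
$$\epsilon_k=\sup\,\mathrm{dist}(u_k,\ti u_k)+|s_k|+|\ka_k|+|v^{(k)}|.$$
There is nothing to prove when $\epsilon_k=0$, so we assume that $\epsilon_k>0$.
After passing to a subsequence, $(s_k,\ka_k,v^{(k)})/\epsilon_k$ has a limit
$(s_\infty,\ka_\infty,v_\infty)$.

In each holomorphic chart of $C$, put $\xi_k=(u_k-\ti u_k)/\epsilon_k$.
These functions are uniformly bounded, and so are the forms
$$\dbar\xi_k=\big(\nu_{s_k}-\dbar\ti u_k\big)/\epsilon_k\,.$$
By the interior elliptic estimate, a subsequence of $\xi_k$ converges uniformly on compact sets
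away from the nodes.
On the neck $\{ww'=\tau\}$ in a fixed neighborhood of a node, $\xi_k$ is holomorphic.
Its Laurent expansion writes it as a holomorphic function of $w$ plus a holomorphic function
of~$w'$, both uniformly bounded on a fixed disk by the Cauchy integral formula.
By Montel's theorem, we may assume that both summands converge.
The convergence of $\xi_k$ is thus uniform on the necks as well, and the limit is continuous at
the nodes.

Since $\mathrm{dist}(u_k,\ti u_k)\to0$, the limits in different charts differ by the derivatives
of the transition maps.
They form a real section $\xi$ of $u_0^*TC$ that vanishes at the marked points and satisfies
$$D_{u_0}\xi=\nu_{s_\infty}-\eta(\ka_\infty,v_\infty),\qquad
\sup|\xi|+|s_\infty|+|\ka_\infty|+|v_\infty|=1.$$
The first equation gives $s_\infty=\cA(\ka_\infty,v_\infty)$, which means that
$s_k-\cA(\ka_k,v^{(k)})=o(\epsilon_k)$.
If $(\ka_\infty,v_\infty)$ were zero, then $s_\infty$ would vanish, and so would $\xi$ by the
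injectivity of~$D_{u_0}$.
This contradicts the second equation.
Hence $\epsilon_k=O(|\ka_k|+|v^{(k)}|)$, and the estimate follows. \qed

\end{document}
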